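# Network Creation Games with Local Moves Have a Polynomial Price of Anarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

In a locality-based network creation game, each of $n$ players may buy links, at price $\alpha$ each, only to nodes within distance $k$. Equilibria are known to be very inefficient if the players cannot see beyond that radius and guard against the worst case. It was open whether the inefficiency survives when they know the true cost of every local move. For such players only a logarithmic lower bound on the price of anarchy was known.

We show that it does survive. In the sum version of the game the price of anarchy is polynomial in $n$ for every fixed $k\ge2$, and its worst case over $\alpha\le n$ is $n^{\Theta(1/\log k)}$. In contrast, for $\alpha\le n^{1-\varepsilon}$, moves of radius two already guarantee a constant price of anarchy.

## 1. Introduction

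A *network creation game* (NCG) models the construction of a network by selfish agents. In the version of Fabrikant et al. [7], called SumNCG, each player $u$ in a set $V$ of size $n$ chooses a set $\sigma_u\subseteq V\setminus\{u\}$ and buys an edge to each of its members. The edges form an undirected graph $G(\sigma)$, and $u$ pays

$$C_u(\sigma)=\alpha|\sigma_u|+\sum_{z\in V}d_{G(\sigma)}(u,z).$$

The *price of anarchy* (PoA) is the largest ratio between the total cost of an equilibrium and the minimum total cost.

**Previous work on NCGs.** With unrestricted moves, the PoA of SumNCG is $2^{O(\sqrt{\log n})}$ for every $\alpha$, and it is constant for $\alpha\le n^{1-\varepsilon}$ [5]. It is also constant for $\alpha>(1+\varepsilon)n$ [2], and for $\alpha>2n$ all equilibria are trees [6]. For the variant in which players minimize their eccentricity, Schlegel [11] recently proved a lower bound of $2^{\Omega(\sqrt{\log n})}$ at $\alpha=1$. He uses the Hanoi-type graphs of Lavrov, Loh and Messegué [10].

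**Two models of locality.** Bilò, Gualà, Leucci and Proietti [3] objected that the members of a large network cannot know all of it. Their players see only the nodes within distance $k$ and may link only to these. They move only if the move pays off in every network compatible with their view. The resulting *Local Knowledge Equilibria* (LKE) can be poor: the PoA of SumNCG is $\Omega(n/k)$ for $4k^3\le\alpha\le n$. The proof depends on the players' caution, and the authors asked what happens if the worst-case approach is relaxed. See [12] for a related game with edge swaps.

Cord-Landwehr and Lenzner [4] removed the caution altogether. Their players are still confined to radius $k$, but they can probe each admissible strategy and learn its true cost. They obtained much better upper bounds on the PoA, together with a lower bound that is logarithmic in $n$ for fixed $k$. To our knowledge, no stronger lower bound was known for any $\alpha$. It was therefore possible that local action is almost harmless, and that the polynomial inefficiency in [3] is caused by pessimism alone.

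**Our results.** We rule this out. In the model of [4] we prove the following, with logarithms in base 2.

- There is an absolute constant $c>0$ such that, for every fixed $k\ge2$, the PoA is $\Omega(n^{c/\log k})$ for infinitely many $n$ and a suitable $\alpha\le n$ (Theorem 10).
- For all $k\ge2$ and $\alpha\le n$, the PoA is $O(k\,n^{7/\log k})$. For $\alpha\le n^{1-\varepsilon}$ it is $2^{O(1/\varepsilon)}$ (Theorem 12).

Thus no constant radius gives the subpolynomial guarantee of the unrestricted game, even to perfectly informed players. Squaring the radius changes the exponent by at most a constant factor.

The lower bound is the main result. Its large-scale geometry is that of the Sierpiński graphs of Klavžar and Milutinović [9]. The use of graphs of this kind in NCGs goes back to [10, 11]. Its local geometry is inspired by the equilibria that Albers et al. [1] obtained from finite planes. We also borrow an estimate for words in $\mathrm{SL}_2(p)$ from the study of random Cayley graphs [8], and we include its proof. The upper bound adapts the ball-growing method of [5] to short links.

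**Paper organization.** Section 2 defines the equilibria and relates their cost to their diameter. Section 3 proves the two bounds, and Section 4 lists what remains open.

## 2. Preliminary remarks

As in [3], we consider connected networks only. A *$k$-local move* of $u$ replaces $\sigma_u$ by any set of nodes at distance at most $k$ from $u$ in the current network. It may add and delete any number of edges at once. Following [4], a profile is a *$k$-local Nash equilibrium* ($k$-NE) if no $k$-local move lowers the cost of the player who makes it. From now on the PoA refers to $k$-NE.

Every $k$-NE is an LKE, because the true network is among those compatible with a player's view. It is also a $k'$-NE for every $k'\le k$.

The next observation is essentially from [7]. Its proof uses only deletions, which are always local.

**Proposition 1.** *A $k$-NE of diameter $D$ costs at most $1+6D$ times the optimum.*

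*Proof.* No edge is bought twice. Consider an edge owned by $u$ that is not a bridge. A shortest cycle through it is isometric, so it has length at most $2D+1$. Deleting the edge therefore raises distances from $u$ by at most $2D$.

The deletion affects only those nodes all of whose shortest paths from $u$ begin with this edge. These sets are disjoint for different edges, and each deletion must cost $u$ at least $\alpha$. Hence $u$ spends at most $2Dn$ on edges that are not bridges.

The total cost is thus at most $\alpha(n-1)+3Dn^2$, while the optimum is at least $\alpha(n-1)+n(n-1)$. ∎

## 3. Results for SumNCG with local moves

### 3.1 Lower bound

We first describe the idea. Almost all nodes lie in $N$ equally large *corners*, which are far from each other.

- A walk of length $k$ makes real progress towards only $O(k)$ corners, so shortcuts are worth little.
- Every edge is its owner's only best first step towards about $a$ corners, where $k^2\ll a\ll N$. So every edge is worth much.
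- A nearby non-neighbor can replace the player's own edges for only about $3a/4$ corners. It leads towards the others no better than the edges that other players have bought for her.

A price between the last two values makes the network stable.

Fix $k\ge2$ and a sufficiently large even absolute constant $C$. Let $a=Ck^2$ and $m=a^2$, and let $p$ be a prime in $[a^2,2a^2]$. Put

$$\Gamma=\mathrm{SL}_2(p),\qquad J=[a]\times\Gamma,\qquad N=|J|,\qquad Q=N^3.$$

We have $|\Gamma|=p^3-p=\Theta(a^6)$, and $-1$ is the only element of order two in $\Gamma$. The elements of $J$ are called *symbols*. The *coordinate* of a symbol $j=(t,\gamma)$ is $t(j)=t$. Finally, $h$ is any integer with $2^{h-3}\ge|\Gamma|^a$.

#### Words

For a word $x=x_1\cdots x_h\in J^h$ and a symbol $j$, define the *level*

$$\ell_j(x)=\sum_{r=1}^h2^{r-1}[x_r\ne j].$$

Note that

$$\sum_{j\in J}\bigl(2^h-1-\ell_j(x)\bigr)=2^h-1. \tag{1}$$

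Let $q(x)$ be the first symbol of $x$ that differs from $x_1$. For constant words it is undefined, and conditions involving it are void. The *step from $x$ towards $j$* is defined as follows.

- If $j\ne x_1$, replace $x_1$ by $j$.
- If $x=j^r\,q\,x'$ with $r\ge1$ and $q=q(x)$, replace $x$ by $q^r\,j\,x'$.
- If $x=j^h$, leave $x$ unchanged.

In the first two cases $\ell_j$ decreases by one and exactly one other level increases by one. That level is $\ell_{x_1}$ in the first case and $\ell_{q(x)}$ in the second. The step towards this other symbol undoes the move.

For $i\ne j$ and $0\le r<2^h$, let $x^{[r]}$ be the word over $\{i,j\}$ with $\ell_j=r$. It has $\ell_i=2^h-1-r$, and its first symbol is $j$ or $i$ according as $r$ is even or odd. We will use the following fact.

> (W) Starting from a word whose last symbol is $i\neq j$, repeated steps towards $j$ reach $j^{h-1}i=x^{[2^{h-1}]}$. They then visit $x^{[r]}$ for $r=2^{h-1}-1,\dots,0$.

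Indeed, each step lowers $\ell_j$ by one, and the last symbol can change only at the word $j^{h-1}i$.

#### Letters

Let $\Lambda=[a]\cup\{\mathsf F,\mathsf R\}$ be the set of *lanes*, and let $E=J\times J\times[a]\times[Q]$ be the set of *labels*. Each edge of the network will carry a *letter*. There are two kinds:

- *stationary letters* $s\in S$, where $S$ is a set of size $|\Gamma|/2$;
- *lane letters* $(\lambda,b,e)\in\Lambda\times\mathbb Z_m\times E$.

We give every letter $\beta$ a value $(\beta_1,\dots,\beta_a)\in\Gamma^a$.

Choose pairwise disjoint sets $S_1,\dots,S_a\subseteq S$ of size $(a+2)m/2+1$, and an element $s_t\in S_t$ for each $t$. Choose also $a$ pairwise edge-disjoint perfect matchings of the complete graph on $\Lambda$. Two lanes are *paired in coordinate $t$* if they form an edge of the $t$-th matching. Independently for each $t$, do the following.

1. Put $\gamma_{t,s_t}=-1$. Let $(\gamma_{t,s})_{s\in S\setminus\{s_t\}}$ be a uniformly random list containing exactly one element of each pair $\{\gamma,\gamma^{-1}\}$ with $\gamma\ne\pm1$.
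2. The $t$-value of a stationary letter $s$ is $1$ if $s\in S_t\setminus\{s_t\}$. Otherwise it is $\gamma_{t,s}$.
3. To each pair $\{\lambda,\lambda'\}$ of the $t$-th matching and each $b\in\mathbb Z_m$, assign its own $s\in S_t\setminus\{s_t\}$, in a fixed way. Give the *slots* $(\lambda,b)$ and $(\lambda',b)$ the values $\gamma_{t,s}$ and $\gamma_{t,s}^{-1}$.
4. Choose independent uniform shifts $\xi_{t,e}\in\mathbb Z_m$ for $e\in E$. The $t$-value of $(\lambda,b,e)$ is the value of the slot $(\lambda,b+\xi_{t,e})$.

By construction we have the following covering property.

> (P) In each coordinate, the values of the stationary letters, their inverses and the values of the slots together cover $\Gamma\setminus\{1\}$. Every element other than $\pm1$ occurs exactly once.

Put $I_t=\{\gamma_{t,s}^{-1}:s\in S\setminus S_t\}$, and note that $1\notin I_t$. A *group word* is a product of letters and their formal inverses. It is *reduced* if no letter is adjacent to its own inverse.

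**Lemma 2.** *A nonempty reduced group word of length $L<p$, evaluated at independent uniform elements of $\Gamma$, lies in $\{1,-1\}$ with probability at most $4L/p$.*

*Proof.* Let $U(f)$ and $B(f)$ be the upper and lower unitriangular matrices with off-diagonal entry $f$. The products $U(f)B(g)U(f')$ with $g\ne0$ list every matrix of $\Gamma$ with nonzero lower-left entry exactly once. So, for uniform $f,g,f'\in\mathbb F_p$, such a product is within total variation distance $1/p$ of uniform.

Substitute an independent product $U(f_s)B(g_s)U(f'_s)$ for each variable $s$. The lower-left entry of the group word becomes a polynomial of degree at most $3L$. We claim that it is nonzero.

Write the group word as $s_1^{n_1}\cdots s_r^{n_r}$, with consecutive variables distinct and $0<|n_i|<p$, and set $f'_s=-f_s$. The lower-left entry is then that of

$$B(n_1g_{s_1})\,U(f_{s_2}-f_{s_1})\,B(n_2g_{s_2})\cdots B(n_rg_{s_r}).$$

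Its part of highest degree is $\prod_i n_ig_{s_i}\prod_{i<r}(f_{s_{i+1}}-f_{s_i})\ne0$.

By the Schwartz–Zippel lemma, the entry vanishes with probability at most $3L/p$. The substitution adds an error of at most $L/p$. ∎

**Lemma 3.** *The values can be chosen so that both of the following hold.*

1. *Every reduced group word $\omega$ of length between $2$ and $k$ has $\omega_t\in I_t$ for at least $a/4$ coordinates $t$.*
2. *For every label $e$, the values $\beta^{(b)}$ of the letters $(\mathsf F,b,e)$ are such that the elements $\beta^{(b)}(\beta^{(0)})^{-1}$, $b\in\mathbb Z_m$, generate $\Gamma^a$.*

*Proof.* For (1), fix $\omega$. Discard a coordinate $t$ if a stationary letter of $\omega$ belongs to $S_t$, or if two lanes occurring in $\omega$ are paired in $t$. At most $k^2$ coordinates are discarded.

In a remaining coordinate, the shifts turn $\omega$ into a group word $\omega'$ of the same length in the variables $\gamma_{t,s}$. It is reduced unless two adjacent letters, with the same lane and different labels, receive the same slot. This has probability at most $k/m$.

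Suppose $\omega'$ is reduced. Its at most $k$ variables are within total variation distance $2k^2/|\Gamma|$ of being independent and uniform. Since $\omega'$ has length at least two, its product with one variable or the inverse of one variable is still nontrivial. By Lemma 2, with probability $1-O(k^2/p)$ the value of $\omega'$ differs from $\pm1$, from all its variables and from their inverses.

Condition on such values of the variables. The pair containing $\omega_t$ is assigned to a uniformly random unused index other than $s_t$, with a uniformly random orientation. Hence $\omega_t\in I_t$ with conditional probability at least

$$\frac12\left(1-\frac{|S_t|}{|S|-k-1}\right).$$

For large $C$ we obtain $\Pr[\omega_t\in I_t]\ge2/5$.

The coordinates are independent, and the expected number of successes is at least $\frac25(a-k^2)\ge a/3$. By Hoeffding's inequality, (1) fails for $\omega$ with probability at most $\exp(-a/72)$. There are $a^{O(1)}$ letters, and hence $\exp(O(k\log a))$ group words to consider. Since $a=Ck^2$, the total failure probability is below $1/2$ for large $C$.

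For (2), condition on the shifts and expose $\beta^{(0)},\beta^{(1)},\dots$ in order. Given its predecessors, $\beta^{(b)}$ is uniform on a subset of $\Gamma^a$ of density at least $1-2am/|\Gamma|\ge3/4$. While the subgroup generated so far is proper, the next element therefore enlarges it with probability at least $1/3$.

At most $a\log|\Gamma|\le(m-1)/12$ enlargements are needed. So the failure probability is at most $\exp(-(m-1)/8)$ for each label. Summed over the $a^{O(1)}$ labels, this is also below $1/2$. ∎

We fix such a choice of values.

#### The network

Let $\rho(x)=\max\{0,\,h-\min_j\ell_j(x)\}$. A step changes $\rho$ by at most one. The nodes of $G$ are all tuples

$$u=(x,y,\tau,\pi,v),\qquad x\in J^h,\quad y\in J,\quad \tau\in[a],\quad \pi\in[Q]^{\rho(x)},\quad v\in\Gamma^a .$$

We call $y$ the *register*, and we write $\ell_j(u)=\ell_j(x)$. The string $\pi$ serves only to make the corners large. The *active* symbols of $u$ are

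$$A(u)=\{x_1,y\}\cup\{(t,v_t):t\in[a]\}.$$

At $u$, lane $\mathsf F$ *aims* at $x_1$, lane $\mathsf R$ aims at $y$, and lane $t\in[a]$ aims at $(t,v_t)$.

Player $u$ buys the following edges.

- For each stationary letter $s$, she buys an edge with letter $s$ to $(x,y,\tau,\pi,vs)$.
- For each lane $\lambda$, with aim $j$, and each $b\in\mathbb Z_m$, she buys an edge with letter $\beta=(\lambda,b,e)$ to
$$(x',\ x_1,\ t(y),\ \pi',\ v\beta).$$
Here $x'$ is the result of the step from $x$ towards $j$. The string $\pi'$ is $\pi$ adjusted to length $\rho(x')$, if necessary by deleting its last entry or by appending $1$. The label is $e=(j,y,\tau,\pi_{\rm last})$, where $\pi_{\rm last}=1$ if $\pi$ is empty.

We call the owner of an edge its *tail* and the other endpoint its *head*. The *corner* $K_j$ is the set of nodes with word $j^h$. Distances to it will be governed by the function

$$g_j(u)=\ell_j(u)+[j\notin A(u)],$$

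which vanishes on $K_j$.

**Lemma 4.** *The graph $G$ is simple. If two nodes with last components $v$ and $v'$ are at distance between $2$ and $k$, then $v_t^{-1}v'_t\in I_t$ for at least $a/4$ coordinates $t$.*

*Proof.* The tail and the letter of an edge determine the edge. So do the head and the letter. This is clear for stationary edges. For a lane edge, the head's register gives $x_1$, and the label gives $j,y,\tau$ and $\pi_{\rm last}$. From $x'$, $x_1$ and $j$ one recovers $x$, and then $\pi$ and $v$.

Consequently, a walk that never immediately retraces an edge spells a reduced group word, whose value is $v^{-1}v'$. No letter has the identity as its value, so there are no loops. Lemma 3(1) excludes parallel edges and gives the second claim. ∎

**Lemma 5.** *Let $u$ be a node with word $x$, and let $j$ be a symbol.*

1. *If $\ell_j$ differs at the two ends of an edge, then $j$ is active at the end where $\ell_j$ is larger. In particular, $g_j$ changes by at most one along every edge.*
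2. *If $w$ is a neighbor of $u$ with $g_j(w)<g_j(u)$, then $j\in A(w)$. Moreover, $\ell_j(w)=\ell_j(u)$ if $j\notin A(u)$, and $\ell_j(w)=\ell_j(u)-1$ otherwise.*
3. *If $j\in A(u)$ and $\ell_j(u)>0$, every edge of a lane of $u$ aiming at $j$ lowers $g_j$. At its head, $j$ is the first symbol or the register.*
4. *If $j\notin A(u)$ and $j\ne q(x)$, then some neighbor of $u$ has smaller $g_j$.*

*Proof.* Along a lane edge, the level that decreases is that of the aim, which is active at the tail. The level that increases belongs to $x_1$ or to $q(x)$. In the first case this symbol is the head's register, and in the second it is the head's first symbol. This proves (1), and (2) follows from the definition of $g_j$.

The aim itself becomes the head's first symbol if it differs from $x_1$, and the head's register otherwise. This proves (3).

For (4), write $j=(t,\gamma)$, so that $\gamma\ne v_t$. The lane edges owned by $u$ use every slot. By (P), some stationary edge at $u$, or some lane edge owned by $u$, leads to a node whose last component has $t$-th entry $\gamma$. So $j$ is active there. Since $j\notin A(u)\cup\{q(x)\}$, this edge does not change $\ell_j$. ∎

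**Lemma 6.** *Let $z\in K_j$, and let $u$ be a node whose word $x$ satisfies $x_h\ne j$.*

1. *If $j\ne q(x)$, then $d(u,z)\le g_j(u)+1$.*
2. *We have $d(u,z)\ge g_j(u)$. If equality holds, then $A(z)$ contains the last symbol of the word of $u$ or of a neighbor of $u$.*

*Proof.* For (1), first make $j$ active if necessary, using Lemma 5(4). This does not change $\ell_j$, so the last symbol of the word is now some $i\ne j$. Then follow lanes aiming at $j$. Every edge used lowers $g_j$, and by (W) we reach the word $x^{[2^{h-1}]}$.

Continue to $x^{[r]}$ with $r=2^{h-2}$, using lanes $\mathsf F$ and $\mathsf R$ alternately. On this part of the walk, the first four components of the node and the labels do not depend on the choices of $b$.

Let $X\subseteq\Gamma^a$ be the set of last components that can be reached at a given stage. No step makes $X$ smaller. A step on lane $\mathsf F$ replaces $X$ by $\bigcup_bX\beta^{(b)}$. If this set is no larger than $X$, then $X\beta^{(b)}(\beta^{(0)})^{-1}=X$ for all $b$, and so $X=\Gamma^a$ by Lemma 3(2).

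There are $2^{h-3}\ge|\Gamma|^a$ steps on lane $\mathsf F$. Hence, in $g_j(u)-r$ steps, we can reach every node of the form

$$(x^{[r]},\ i,\ t(j),\ \text{empty string},\ v'),\qquad v'\in\Gamma^a. \tag{2}$$

The second and third components are as stated because the first symbols of the words alternate between $i$ and $j$.

Now start from $z$ and lower $g_i$ at every step. By Lemma 5(4), after at most one step $i$ is active. The word is then $j^h$ or $l\,j^{h-1}$ for some $l\ne i$. Lanes aiming at $i$ now lead through $x^{[1]},x^{[2]},\dots,x^{[r]}$. The first symbols alternate again, so we arrive at a node of the form (2) after at most $r+1$ steps in total. Joining the two walks proves (1).

The inequality in (2) follows from Lemma 5(1). If equality holds, every edge of a shortest path from $u$ to $z$ lowers $g_j$. By Lemma 5(2), every edge except possibly the first lowers $\ell_j$, and so it performs the step towards $j$.

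By (W), the last edge goes from the word $i\,j^{h-1}$ to $j^h$. Here $i$ is the last symbol of the word of $u$ or of the next node on the path. The level $\ell_i$ is larger at $z$, so $i\in A(z)$ by Lemma 5(1). ∎

Part (1) also shows that $G$ is connected, since any two nodes can reach a common corner.

**Lemma 7.** *Each corner has $M=Na\,Q^h|\Gamma|^a$ nodes, and at most $M$ nodes lie outside the corners.*

*Proof.* A word $x$ is the word of $MQ^{\rho(x)-h}$ nodes. At most $N^r$ words have $\ell_j=r$, because the binary expansion of $r$ determines the positions that differ from $j$. So the number of nodes outside the corners is at most

$$M\Bigl(N\sum_{r\ge1}(N/Q)^r+(N/Q)^h\Bigr)\le M.\qquad∎$$

#### Stability

Fix a player $u=(x,y,\tau,\pi,v)$, and let

$$Z=\{j:\ell_j(u)\le2^{h-1}+k\}.$$

By (1) and $2^{h-1}>3k+2$, we have $|Z|\le2$. The last symbol of the word of every node within distance $k+1$ of $u$ belongs to $Z$.

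Call a symbol $j$ *ordinary* if $j\notin Z\cup\{q(x)\}$. By Lemma 7, at most $4M$ nodes lie outside the corners of ordinary symbols.

Call a node $z$ of such a corner *special* if $A(z)\cap Z\ne\emptyset$. The fraction of special nodes in the corner is at most

$$2\left(\frac1N+\frac1{|\Gamma|}\right)\le\eta:=\frac4{|\Gamma|}.$$

By Lemma 6, for every ordinary $j$, every $z\in K_j$ and every $w$ within distance $k$ of $u$,

$$d(u,z)\le g_j(u)+1,\qquad d(w,z)\ge g_j(w)+1-[z\text{ is special}]. \tag{3}$$

An ordinary symbol $j\notin A(u)$ is *private* to an edge owned by $u$ if the head of that edge is the only neighbor of $u$ with smaller $g_j$.

**Lemma 8.** *Every edge owned by $u$ has at least $a-10$ private symbols. If $2\le d(u,w)\le k$, then at most $3a/4+2k+2$ symbols $j$ are private to an edge of $u$ and satisfy $g_j(w)<g_j(u)$.*

*Proof.* Consider first a lane edge with head $u$. Its tail has first symbol $y$, and the tail's register has coordinate $\tau$. Its aim is $x_1$ or $y$. Hence its lane belongs to

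$$\Lambda_u=\{t(x_1),\,t(y),\,\mathsf F,\,\mathsf R\}.$$

Now take an edge owned by $u$, with letter $\beta$. Discard a coordinate $t$ in any of the following cases:

- $t=\tau$, or $t$ is the coordinate of a symbol in $Z\cup\{x_1,y,q(x)\}$;
- $\beta$ is a stationary letter in $S_t$;
- $\beta$ is a lane letter whose lane is paired in $t$ with a member of $\Lambda_u$.

At most ten coordinates are discarded. For any other $t$ we have $\beta_t\ne\pm1$, and $j=(t,v_t\beta_t)$ is ordinary and not in $A(u)$. At the head of the edge, $j$ is active and $\ell_j$ is unchanged. So the head has smaller $g_j$.

Let $w$ be any neighbor of $u$ with smaller $g_j$. Then $j\in A(w)$ by Lemma 5(2). The first symbol and the register of a neighbor of $u$ either belong to $A(u)\cup\{q(x)\}$ or have coordinate $\tau$. So neither of them is $j$. Moving from $u$ to $w$ must therefore multiply $v_t$ by $\beta_t$.

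By (P), no other stationary edge at $u$ and no other lane edge owned by $u$ does this. A lane edge with head $u$, traversed backwards, multiplies $v_t$ by a slot value of a lane paired in $t$ with a member of $\Lambda_u$. By (P) and the choice of $t$, this value is not $\beta_t$. Thus $j$ is private, which proves the first claim.

For the second claim, let $v'$ be the last component of $w$. At most $2k$ symbols have different levels at $u$ and $w$. Any other symbol with $g_j(w)<g_j(u)$ is active at $w$. Apart from the first symbol and the register of $w$, it has the form $j=(t,v'_t)$.

Suppose that $v_t^{-1}v'_t\in I_t$. Then $j$ is active at the tail of a stationary edge with head $u$. If $j\notin A(u)$, that neighbor has smaller $g_j$. In either case $j$ is not private to an edge owned by $u$. By Lemma 4, this excludes at least $a/4$ coordinates. ∎

**Lemma 9.** *For $\alpha=\frac78aM$, the network $G$ is a $k$-NE.*

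*Proof.* Suppose that $u$ deletes a set $R$ of her edges and buys edges to a set $P$ of nodes at distance between $2$ and $k$. Buying a second edge to a node that already links to her is useless, so this covers all relevant moves.

Let $d'(z)$ be her new distance to a node $z\ne u$. After its first edge, a new shortest path uses only edges of $G$. Hence

$$d'(z)\ge1+\min_w d(w,z), \tag{4}$$

where $w$ ranges over her neighbors after the move.

We first bound the gains. Put $B(w,z)=\max\{0,\,d(u,z)-1-d(w,z)\}$. This is less than $k$ for $w\in P$, and it is zero for old neighbors. By (4),

$$d'(z)\ge d(u,z)-\sum_{w\in P}B(w,z).$$

Fix $w\in P$ and split the sum $\sum_zB(w,z)$ into three parts.

- Nodes outside the ordinary corners contribute at most $4kM$.
- The at most $2k$ ordinary corners with $\ell_j(w)\ne\ell_j(u)$ contribute at most $2k^2M$.
- In any other ordinary corner, (3) gives $B(w,z)\le1$. Moreover $B(w,z)=0$ unless $j\in A(w)$ and $z$ is special. These corners contribute at most $(a+2)\eta M\le M$.

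So $\sum_zB(w,z)\le5k^2M$.

We now bound the losses. Call a symbol $j$ *lost* if it is private to an edge of $R$ and no $w\in P$ has $g_j(w)<g_j(u)$. By Lemma 8, the number of lost symbols is at least

$$|R|(a-10)-|P|\left(\tfrac34a+2k+2\right).$$

If $j$ is lost, every neighbor $w$ after the move has $g_j(w)\ge g_j(u)$. For each non-special $z\in K_j$, inequalities (3) and (4) then give

$$d'(z)\ge g_j(u)+2\ge d(u,z)+1.$$

Adding the gains, the losses and the change in building cost, we find that the cost of $u$ increases by at least

$$|R|\Bigl((1-\eta)(a-10)M-\alpha\Bigr)+|P|\Bigl(\alpha-\bigl(\tfrac34a+2k+2+5k^2\bigr)M\Bigr).$$

Since $a=Ck^2$, both coefficients are positive for large $C$. ∎

**Theorem 10.** *There is an absolute constant $c>0$ with the following property. For every fixed $k\ge2$ there are infinitely many $n$, each with an edge price $\alpha\le n$, for which the PoA is $\Omega(n^{c/\log k})$. The hidden constant depends only on $k$, and one can take $\alpha=\Theta(n/k^{12})$.*

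*Proof.* Use the network above, for any admissible $h$. By Lemma 7, $NM\le n\le(N+1)M$. Hence $\alpha=\Theta(n/|\Gamma|)=\Theta(n/k^{12})$ and $\alpha\le n$.

By Lemma 5(1), nodes in different corners are at distance at least $2^h-1$. So the total cost is at least

$$N(N-1)M^2(2^h-1)\ge\tfrac12n^2(2^h-1).$$

A star costs at most $3n^2$. The PoA is therefore at least $(2^h-1)/6$.

Finally, $n\le C_kN^{3h}$, where $C_k=(N+1)Na|\Gamma|^a$ does not depend on $h$. Thus $2^h\ge(n/C_k)^{1/(3\log N)}$, and $\log N=14\log k+O(1)$. ∎

### 3.2 Upper bound

The idea is that a long path towards a large group of nodes contains a short piece that is worth bypassing. Stability against short links therefore forces the balls to grow at all larger scales.

**Lemma 11.** *Let $k\ge2$ and $\theta=kn/(8\alpha)>1$. Every $k$-NE has diameter at most $20k\,n^{\log10/\log\theta}$.*

*Proof.* Let $f(r)$ be the minimum number of nodes in a ball of radius $r$. We claim that, for every positive multiple $r$ of $k$,

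$$f(10r)>n/2\quad\text{or}\quad f(10r)\ge\theta f(r). \tag{5}$$

Take a node $u$ whose ball of radius $10r$ has at most $n/2$ nodes. Let $Y$ be a maximal set of nodes at distance exactly $8r$ from $u$ whose pairwise distances exceed $2r$.

For every $z$ outside the ball, a shortest path from $u$ to $z$ contains a node at distance $8r$ from $u$. That node is within $2r$ of some $y\in Y$, and so $d(y,z)\le d(u,z)-6r$. Hence a single $y\in Y$ satisfies this inequality for a set $X$ of at least $n/(2|Y|)$ nodes $z$.

Cut a shortest path from $u$ to $y$ into $8r/k$ pieces of length $k$. By telescoping, the endpoints $w,w'$ of some piece satisfy

$$\sum_{z\in X}\bigl(d(w,z)-d(w',z)\bigr)\ge\tfrac34k|X|.$$

Buying the edge to $w'$ is a $k$-local move for $w$. It lowers her sum of distances by at least $(\frac34k-1)|X|\ge k|X|/4$. So $\alpha\ge kn/(8|Y|)$, that is, $|Y|\ge\theta$.

The balls of radius $r$ around the nodes of $Y$ are disjoint, and they lie within distance $10r$ of $u$. This proves (5).

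Iterating (5) from $r=k$ gives $f(10^ik)>n/2$ for $i=\lceil\log n/\log\theta\rceil$. Any two balls of this radius intersect, so the diameter is at most $2\cdot10^ik$. ∎

**Theorem 12.** *Let $k\ge2$. For $\alpha\le n$, the PoA is $O(k\,n^{7/\log k})$. For $\alpha\le n^{1-\varepsilon}$ with $0<\varepsilon\le1$, it is $2^{O(1/\varepsilon)}$.*

*Proof.* By Proposition 1 it suffices to bound the diameter.

Let $\alpha\le n$. If $k\ge64$, then $\theta\ge k/8\ge\sqrt k$, and Lemma 11 gives the claim because $2\log10<7$. If $k<64$, the stated bound exceeds $n$.

Let $\alpha\le n^{1-\varepsilon}$, and regard the network as a $2$-NE. If $n^\varepsilon\ge16$, then $\theta\ge n^{\varepsilon/2}$, so the diameter is at most $40\cdot10^{2/\varepsilon}$. Otherwise it is less than $n<16^{1/\varepsilon}$. ∎

### 3.3 Putting all together

Let $\mathrm{PoA}_k(n)$ be the supremum of the PoA over $0<\alpha\le n$. Theorems 10 and 12 show that, for every $k\ge2$,

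$$\frac{c}{\log k}\ \le\ \limsup_{n\to\infty}\frac{\log\mathrm{PoA}_k(n)}{\log n}\ \le\ \frac7{\log k}.$$

The table compares the three models of SumNCG for fixed $k\ge2$.

| Moves | Knowledge of costs | $\alpha\le n^{1-\varepsilon}$ | Worst $\alpha\le n$ |
|---|---|---|---|
| unrestricted | exact | $O(1)$ [5] | $2^{O(\sqrt{\log n})}$ [5] |
| radius $k$ | worst case | $\Omega(n/k)$ if $\alpha\ge4k^3$ [3] | $\Omega(n/k)$ [3] |
| radius $k$ | exact | $O(1)$ (Theorem 12) | $n^{\Theta(1/\log k)}$ (Theorems 10 and 12) |

For cheap links, the inefficiency found in [3] is entirely due to the players' uncertainty. When $\alpha$ is proportional to $n$, the restriction to local moves is by itself enough to cause polynomial inefficiency.

## 4. Conclusions

We have determined, up to an absolute constant factor, the exponent of the worst-case PoA of SumNCG with informed $k$-local players and $\alpha\le n$.

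Several questions remain open. We have not determined the constant in the exponent. Lemma 11 says nothing for $\alpha\ge kn/8$, and we do not know whether the PoA can be polynomial for such prices. Our lower bound is stated for fixed $k$, so it does not locate the radius at which the local game starts to behave like the unrestricted one. Finally, it would be interesting to know whether improving local moves from a simple initial network can lead to equilibria as poor as those constructed here.
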